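\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rz}{\mathcal{R}}

\begin{document}
\title[The dispersive quasi-geostrophic equation: a short proof]
{A short proof of global regularity for the dissipative quasi-geostrophic equation with dispersive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-geostrophic equation, dispersive forcing, global regularity, finite differences}
\subjclass[2020]{35Q35, 35Q86, 35B65}

\begin{abstract}
Fujii proved that the 2D quasi-geostrophic equation with dissipation $\kappa(-\Delta)^{\alpha/2}\theta$, $0<\alpha\leqslant1$, and dispersive forcing $Au_2$ is globally solvable in subcritical Sobolev spaces under an explicit size condition on the data and on $A$. For $\alpha<1$ he also treated the critical space, with a lower bound on $|A|$ that is uniform on precompact sets of data. We give a short, self-contained proof of both theorems. It combines one energy inequality for finite differences with one $L^1_tL^\infty_x$ estimate for low frequencies, and it uses no dyadic decomposition, paraproduct or commutator theorem. It also yields a weaker size condition.
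\end{abstract}
\maketitle

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t\theta+\kappa\Lambda^{\alpha}\theta+u\cdot\nabla\theta+Au_2=0, & t>0,\ x\in\R^2,\\
u=\Rz^{\perp}\theta=(-\Rz_2\theta,\Rz_1\theta), & t>0,\ x\in\R^2,\\
\theta(0,x)=\theta_0(x), & x\in\R^2,
\end{cases}
\end{equation}
for a real-valued temperature $\theta$. Here $\Lambda=(-\Delta)^{1/2}$, $\Rz_j=\partial_j\Lambda^{-1}$, $0<\alpha\leqslant1$, $\kappa>0$ and $A\in\R\setminus\{0\}$. The substitution $\theta\mapsto\lambda^{\alpha-1}\theta(\lambda^\alpha t,\lambda x)$, $A\mapsto\lambda^\alpha A$ preserves both the equation and the $\dot H^{2-\alpha}$ norm of the data. For data in $H^s(\R^2)$ we denote the distance from this critical regularity by
\[
\mu:=s+\alpha-2.
\]
Our aim is to give an elementary proof of Fujii's theorems \cite{Fujii}, which assert that \eqref{eq} is globally solvable for large data when $|A|$ is large enough.

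We begin with the background. For $A=0$ and $\alpha<1$, Miura \cite{Miura} obtained local solutions for all data in $H^{2-\alpha}$ and global solutions for small data. Besov space versions are due to Chen--Miao--Zhang \cite{CMZ}, among others.

For $A\neq0$ and $\alpha=1$, Kiselev--Nazarov \cite{KN} proved global regularity for smooth data by means of moduli of continuity, without exploiting dispersion. Elgindi--Widmayer \cite{EW} found the sharp decay rate $|t|^{-1/2}$ of the group $e^{-t\Rz_1}$ and applied it to the inviscid problem. For $\alpha<1$, Cannone--Miao--Xue \cite{CMX} showed that each $\theta_0\in H^{2-\alpha}$ generates a global solution once $A$ exceeds a threshold depending on $\theta_0$. Fujii \cite{Fujii} made the threshold explicit for subcritical data, and uniform on precompact sets of critical data.

His subcritical result is the following.

\begin{thm}[{\cite[Theorem 1.1]{Fujii}}]\label{thm:sub}
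Let $0<\alpha\leqslant1$, $\kappa>0$, and
\begin{equation}\label{range}
\frac{8}{4-\alpha}\leqslant p<\frac{4}{2-\alpha},\quad
2-\alpha<s<\min\left\{1+\frac2p-\frac\alpha2,\ 2-\left(\frac34+\frac1{2p}\right)\alpha\right\}.
\end{equation}
There is $C_0=C_0(\alpha,s)>0$ with the following property. If $\theta_0\in H^s(\R^2)$ and $A\neq0$ obey
\begin{equation}\label{size}
\begin{split}
\|\theta_0\|_{\dot H^s}&\leqslant C_0\kappa^{\frac{2-s}{\alpha}}
\left[\min\left\{|A|,\ \kappa^{\frac1{1+\mu}}|A|^{\frac{\mu}{1+\mu}}\right\}\right]^{\frac\mu\alpha},\\
\|\theta_0\|_{\dot H^{s-1}}&\leqslant C_0\kappa^{\frac{2-s}{\alpha}}|A|^{\frac\mu\alpha},
\end{split}
\end{equation}
then \eqref{eq} has exactly one solution
\[
\theta\in C([0,\infty);H^s(\R^2))\cap L^r(0,\infty;\dot B^s_{p,2}(\R^2)),\qquad r=\frac{\alpha}{\mu+1-2/p}.
\]
\end{thm}

\begin{rem}
The constant $C_0$ obtained below does not depend on $p$, and uniqueness holds in all of $C([0,\infty);H^s(\R^2))$.
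\end{rem}

His critical result reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{Fujii}}]\label{thm:crit}
Let $0<\alpha<1$, $\kappa>0$ and $8/(4-\alpha)<p<4/(2-\alpha)$. Suppose that $K\subset H^{2-\alpha}(\R^2)$ is precompact in $\dot H^{2-\alpha}(\R^2)\cap\dot H^{1-\alpha}(\R^2)$. There is $A_0=A_0(\kappa,\alpha,K)>0$ such that, whenever $\theta_0\in K$ and $|A|\geqslant A_0$, problem \eqref{eq} has exactly one solution
\[
\theta\in C([0,\infty);H^{2-\alpha}(\R^2))\cap L^\rho(0,\infty;\dot B^{2-\alpha}_{p,2}(\R^2)),\qquad \rho=\frac{\alpha}{1-2/p}.
\]
\end{thm}

\begin{rem}
Our proof only needs $K$ to be precompact in $\dot H^{2-\alpha}$ and bounded in $\dot H^{1-\alpha}$. It covers all $2<p\leqslant4/(2-\alpha)$, including the value $p=8/(4-\alpha)$ excluded in \cite{Fujii}.
\end{rem}

The only proofs of these two theorems known to us are those of \cite{Fujii}. Like \cite{CMX}, that paper subtracts a regularized linear solution and estimates the remainder by paradifferential calculus. It needs product and commutator estimates in $\dot B^s_{p,2}$, a family of Strichartz estimates, and uniform bounds for an iteration scheme in four space-time Besov norms.

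We estimate the solution itself, and follow a single scalar quantity. Let $P_N$ be the projection onto frequencies $|\xi|\leqslant N$, and put
\begin{equation}\label{V}
G:=(\nabla\theta,\nabla u),\qquad
V(t):=\|P_NG(t)\|_{L^\infty}+\|(1-P_N)G(t)\|_{\dot H^{1-\alpha/2}}^2.
\end{equation}
As long as $\int V\,dt\leqslant1$, an energy inequality for the increments $f(x+h)-f(x)$ of $f=\theta$ and $f=\nabla\theta$ controls the $\dot H^{s-1}$ norm, the $\dot H^s$ norm and the high-frequency tail of $\theta$. The only cancellation it needs is an integration by parts in $h$. The dissipation then makes the second term of $V$ small in $L^1_t$ if $N$ is large. For the first term, Duhamel's formula can be used directly, since the derivative in the nonlinearity costs only a power of $N$. Dispersion makes this term small in $L^1_t$ if $|A|$ is large. Hence $\int V\,dt$ never reaches $1$. The Besov norms in the theorems play no part in this argument and are recovered at the end by embedding.

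The ingredients have precedents. The equation for the increments of an SQG solution is used by Constantin--Tarfulea--Vicol \cite{CTV}, and Coti Zelati \cite{CZ} derived fractional Sobolev estimates from it. Integrals of increments against a kernel depending on a parameter serve as a measure of compactness for transport equations in Ben Belgacem--Jabin \cite{BJ}. The duality argument in Section \ref{sec:lin} is that of \cite{CDGG,CMX}, and the decay rate behind it is that of \cite{EW}. Feeding a Strichartz bound for the nonlinear solution back into an energy estimate, and treating low and high frequencies differently, are familiar from fast rotation and low Mach number problems \cite{Danchin,FujiiMach,KLT}. What we add is the observation that, with the choice \eqref{V}, these tools are enough for both theorems.

The proof also gives a wider range of $s$ and a single, scaling invariant size condition.

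\begin{cor}\label{cor}
Let $0<\alpha\leqslant1$, $\kappa>0$ and $2-\alpha<s<2-\alpha/2$. There is $C=C(\alpha,s)>0$ such that \eqref{eq} has a unique solution in $C([0,\infty);H^s(\R^2))$ whenever $\theta_0\in H^s(\R^2)$ and $A\ne0$ obey
\[
\frac{|A|}{\kappa}\geqslant C\left(\frac{\|\theta_0\|_{\dot H^s}}{\kappa}\right)^{\frac{4+\alpha}{\mu}-4}
\left(\frac{\|\theta_0\|_{\dot H^{s-1}}}{\kappa}\right)^{4}.
\]
\end{cor}

For instance, if $\kappa=1$ and both norms equal a large number $B$, this asks for $|A|\gtrsim B^{(4+\alpha)/\mu}$, whereas \eqref{size} asks for $|A|\gtrsim B^{\alpha(1+\mu)/\mu^2}$.

Section \ref{sec:pre} contains two lemmas on finite differences, and Section \ref{sec:lin} the linear estimate. In Section \ref{sec:sub} we prove an existence criterion and deduce Theorem \ref{thm:sub} and Corollary \ref{cor}. Theorem \ref{thm:crit} is deduced from the same criterion in Section \ref{sec:crit}.

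The letter $C$ stands for constants depending only on $\alpha$ and $s$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$, and we set $\|f\|_{\dot H^\sigma}=\|\Lambda^\sigma f\|$. Vectors and matrices carry the Euclidean norm, so that $\|\Rz^\perp f\|=\|f\|$.

\section{Preliminaries}\label{sec:pre}
Replacing $\theta(t,x)$ by $\kappa^{-1}\theta(t/\kappa,x)$ turns $(\kappa,A,\theta_0)$ into $(1,A/\kappa,\theta_0/\kappa)$, and all the statements above are invariant under this change. From now on we therefore assume
\begin{equation}\label{standing}
\kappa=1,\qquad 0<\alpha\leqslant1,\qquad s>1,\qquad 0\leqslant\mu<\alpha/2.
\end{equation}
In particular $1<s<2$. We use the standard embeddings $H^s\hookrightarrow L^\infty$ and
\begin{equation}\label{sob}
\dot H^\sigma\hookrightarrow L^{\frac2{1-\sigma}}\quad(0\leqslant\sigma<1),\qquad
\dot H^{s+1-\frac2p}\hookrightarrow\dot B^s_{p,2}\quad(2\leqslant p\leqslant\infty)
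\end{equation}
on $\R^2$; see \cite[Chapters 1 and 2]{BCD}. No other property of Besov spaces is needed.

Let $\delta_hf(x):=f(x+h)-f(x)$. For $M\geqslant0$ define
\[
k_M(h):=\frac{1}{|h|^{2s}(1+M|h|)},\qquad
[f,g]_M:=\int_{\R^2}\langle\delta_hf,\delta_hg\rangle\,k_M(h)\,dh,
\]
and $[f]_M:=[f,f]_M^{1/2}$. Note that $|h||\nabla k_M(h)|\leqslant5k_M(h)$. The seminorm $[f]_0$ is that of Gagliardo, and $[f]_M$ measures the part of $f$ at frequencies above $M$.

\begin{lemm}\label{lem:norm}
There is $c_s>0$ such that, for $f\in H^{s-1}(\R^2)$ and $M\geqslant0$,
\begin{equation}\label{norm}
C^{-1}\|(1-P_M)f\|_{\dot H^{s-1}}\leqslant[f]_M\leqslant[f]_0=c_s\|f\|_{\dot H^{s-1}}.
\end{equation}
Moreover, $[f]_M\to0$ as $M\to\infty$.
\end{lemm}

\begin{proof}
By Plancherel's theorem, a rotation and a dilation in $h$,
\begin{equation}\label{symbol}
[f]_M^2=\frac1{(2\pi)^2}\int_{\R^2}\omega\Big(\frac M{|\xi|}\Big)|\xi|^{2s-2}|\widehat f(\xi)|^2\,d\xi,\qquad
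\omega(y):=\int_{\R^2}|e^{ih_1}-1|^2k_y(h)\,dh.
\end{equation}
Since $1<s<2$, the function $\omega$ is finite, positive and decreasing on $[0,\infty)$, and it tends to $0$ at infinity. This gives \eqref{norm} with $c_s^2=\omega(0)$ and $C^{-2}=\omega(1)$. The last claim follows by dominated convergence.
\end{proof}

The next lemma is a weak form of the usual product law in Sobolev spaces.

\begin{lemm}\label{lem:prod}
Let $\gamma:=s-1+\alpha/2$. For $N>0$ and $f,g\in H^1(\R^2)$,
\[
\|\nabla P_N(fg)\|\leqslant CN^{\alpha-2\mu}\|f\|_{\dot H^\gamma}\|g\|_{\dot H^\gamma}.
\]
\end{lemm}

\begin{proof}
By \eqref{standing}, $\gamma=1-\alpha/2+\mu$ lies in $[1/2,1)$. Let $h=e_j/N$. Since $|\xi_j|\leqslant2N|e^{ih\cdot\xi}-1|$ for $|\xi|\leqslant N$, we have $\|\partial_jP_N(fg)\|\leqslant2N\|\delta_h(fg)\|$. Write
\begin{equation}\label{leibniz}
\delta_h(fg)=(\delta_hf)\,g(\cdot+h)+f\,\delta_hg.
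\end{equation}
By H\"older's inequality, \eqref{sob} and $|e^{iy}-1|\leqslant2|y|^{2\gamma-1}$, the $L^2$ norm of the first term is at most
\[
\|\delta_hf\|_{L^{2/\gamma}}\|g\|_{L^{2/(1-\gamma)}}
\leqslant C\|\delta_hf\|_{\dot H^{1-\gamma}}\|g\|_{\dot H^\gamma}
\leqslant CN^{1-2\gamma}\|f\|_{\dot H^\gamma}\|g\|_{\dot H^\gamma}.
\]
The second term is symmetric, and $2-2\gamma=\alpha-2\mu$.
\end{proof}

\section{Linear estimates}\label{sec:lin}
Let $T_A(t):=e^{-t\Lambda^\alpha-At\Rz_1}$ be the multiplier with symbol $e^{-t|\xi|^\alpha-iAt\xi_1/|\xi|}$. We use the classical facts \cite[Chapter VIII]{Stein}
\[
\frac1{2\pi}\int_{\mathbb S^1}e^{iz\cdot\nu}\,d\nu=J_0(|z|),\qquad |J_0(|z|)|\leqslant C|z|^{-1/2}\qquad(z\in\R^2).
\]

\begin{prop}\label{prop:lin}
For $A\neq0$, $N>0$ and $f\in L^2(\R^2)$,
\[
\int_0^\infty\|T_A(t)P_Nf\|_{L^\infty}\,dt\leqslant CN^{1-\frac{3\alpha}4}|A|^{-\frac14}\|f\|.
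\]
\end{prop}

\begin{proof}
We may take $N=1$, because
\[
T_A(t)P_Nf(x)=\big[T_{A/N^\alpha}(N^\alpha t)P_1f(\cdot/N)\big](Nx).
\]
Let $t\neq\tau$ be positive, and put $b=A(t-\tau)$ and $\lambda=1+t+\tau$. In polar coordinates, the convolution kernel of $T_A(t)T_A(\tau)^*P_1$ is
\[
\Phi_{t,\tau}(x)=\frac1{2\pi}\int_0^1J_0(|\varrho x-be_1|)\,e^{-(t+\tau)\varrho^\alpha}\varrho\,d\varrho.
\]
Here $|\varrho x-be_1|\geqslant\big|\varrho|x|-|b|\big|$, and $e^{-(t+\tau)\varrho^\alpha}\leqslant e^{1-\lambda\varrho}$ since $\varrho\leqslant1$ and $\alpha\leqslant1$. Taking $\lambda\varrho$ as the new variable, we get
\[
|\Phi_{t,\tau}(x)|\leqslant C|b|^{-\frac12}\lambda^{-2}\int_0^\infty|y\varrho-1|^{-\frac12}\varrho e^{-\varrho}\,d\varrho,\qquad y=\frac{|x|}{\lambda|b|}.
\]
The last integral is bounded independently of $y\geqslant0$. Indeed, the region $|y\varrho-1|\geqslant1/2$ contributes at most $\sqrt2$. The rest contributes at most $\int_{1/2}^{3/2}|z-1|^{-1/2}z^{-1}dz$, because $\varrho e^{-\varrho}\leqslant1/\varrho$. Hence
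\[
\int_0^\infty\!\!\int_0^\infty\|\Phi_{t,\tau}\|_{L^\infty}\,dt\,d\tau
\leqslant C|A|^{-\frac12}\int_0^\infty\!\!\int_0^\infty\frac{dt\,d\tau}{|t-\tau|^{1/2}(1+t+\tau)^2}
\leqslant C|A|^{-\frac12}.
\]
Now let $\phi\in C_c^\infty((0,\infty)\times\R^2)$ with $\sup_t\|\phi(t)\|_{L^1}\leqslant1$. By the Cauchy--Schwarz inequality,
\begin{align*}
\left|\int_0^\infty\langle T_A(t)P_1f,\phi(t)\rangle\,dt\right|^2
&\leqslant\|f\|^2\left\|\int_0^\infty T_A(t)^*P_1\phi(t)\,dt\right\|^2\\
&=\|f\|^2\int_0^\infty\!\!\int_0^\infty\langle\Phi_{t,\tau}*\phi(\tau),\phi(t)\rangle\,dt\,d\tau
\leqslant C|A|^{-\frac12}\|f\|^2.
\end{align*}
Taking the supremum over $\phi$ proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}
For $\theta_0\in H^s(\R^2)$ we abbreviate
\[
E:=\|\theta_0\|_{\dot H^s},\qquad F:=\|\theta_0\|_{\dot H^{s-1}}.
\]
All the results of the introduction follow from the next criterion by a choice of $N$.

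\begin{prop}\label{prop:main}
Assume \eqref{standing}. There is $\varepsilon=\varepsilon(\alpha,s)\in(0,1)$ with the following property. Suppose that $\theta_0\in H^s(\R^2)$ and $A\neq0$ satisfy
\begin{equation}\label{crit}
[\nabla\theta_0]_N\leqslant\varepsilon N^\mu,\qquad
N^{1+\frac\alpha4-\mu}F\,(1+N^{-\mu}E)\leqslant\varepsilon|A|^{\frac14}
\end{equation}
for some $N>0$. Then \eqref{eq} has a unique solution $\theta\in C([0,\infty);H^s(\R^2))$, and
\begin{equation}\label{class}
\theta\in L^r\big(0,\infty;\dot H^{2-\alpha+\frac\alpha r}(\R^2)\big)\qquad\text{for all }2\leqslant r\leqslant\infty.
\end{equation}
\end{prop}

\begin{proof}
For $n\in\mathbb N$ consider the Friedrichs approximation
\begin{equation}\label{approx}
\partial_t\theta+\Lambda^\alpha\theta+A\Rz_1\theta+P_n(u\cdot\nabla\theta)=0,\qquad u=\Rz^\perp\theta,\qquad\theta(0)=P_n\theta_0.
\end{equation}
This is an ordinary differential equation with locally Lipschitz right-hand side in the real Hilbert space $P_nL^2$. Since $\operatorname{div}u=0$ and $\Rz_1$ is skew-adjoint, the $L^2$ norm does not increase. So there is a global solution $\theta^n$, which belongs to $C^1([0,\infty);H^m)$ for every $m$ and satisfies $\|\theta^n(t)\|\leqslant\|\theta_0\|$. In Steps 1 and 2 we drop the index $n$, and we define $G$ and $V$ by \eqref{V}.

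\medskip
\noindent\emph{Step 1: the energy inequality.}
We claim that for every $M\geqslant0$, and for both $f=\theta$ and $f=\nabla\theta$,
\begin{equation}\label{energy}
\frac d{dt}[f]_M^2+[\Lambda^{\alpha/2}f]_M^2\leqslant CV[f]_M^2.
\end{equation}

First let $g\in H^{\alpha/2}$, $\|v\|\leqslant\|g\|$, $y\in\R^2$ and $\eta>0$. H\"older's inequality, \eqref{sob} and Young's inequality give
\begin{equation}\label{tri}
\begin{split}
\int_{\R^2}|G(x+y)||v(x)||g(x)|\,dx
&\leqslant\|P_NG\|_{L^\infty}\|g\|^2+\|(1-P_N)G\|_{L^{\frac4\alpha}}\|g\|\|g\|_{L^{\frac4{2-\alpha}}}\\
&\leqslant\eta\|\Lambda^{\alpha/2}g\|^2+(1+C\eta^{-1})V\|g\|^2.
\end{split}
\end{equation}

With respect to $[\cdot,\cdot]_M$, the operators $P_n$ and $\Lambda^{\alpha/2}$ are symmetric and $\Rz_1$ is skew-symmetric. Since $P_nf=f$, it follows from \eqref{approx} that
\begin{equation}\label{identity}
\frac12\frac d{dt}[f]_M^2+[\Lambda^{\alpha/2}f]_M^2=-[u\cdot\nabla f,f]_M-[Q,f]_M,
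\end{equation}
where $Q=0$ if $f=\theta$, and $Q=(\partial_ju\cdot\nabla\theta)_{j=1,2}$ if $f=\nabla\theta$. For the transport term we use
\[
\delta_h(u\cdot\nabla f)=u\cdot\nabla_x\delta_hf+\delta_hu\cdot\nabla_h\delta_hf,\qquad
\operatorname{div}_xu=\operatorname{div}_h\delta_hu=0.
\]
Multiplying by $k_M(h)\delta_hf$ and integrating by parts in $x$ and in $h$, we obtain
\[
-[u\cdot\nabla f,f]_M=\frac12\iint|\delta_hf|^2\,\delta_hu\cdot\nabla k_M(h)\,dx\,dh.
\]
The boundary term on the circle $|h|=R$ is $O(R^{1-2s}\min\{R^3,1\})$, so it vanishes both as $R\to0$ and as $R\to\infty$. Next, $|h||\nabla k_M|\leqslant5k_M$ and \eqref{leibniz} give
\begin{gather*}
|\delta_hu\cdot\nabla k_M(h)|\leqslant5k_M(h)\int_0^1|G(x+\tau h)|\,d\tau,\\
|\delta_hQ|\leqslant|G(x+h)||\delta_h\nabla u|+|G(x)||\delta_h\nabla\theta|.
\end{gather*}
Also $\|\delta_h\nabla u\|=\|\delta_h\nabla\theta\|$. Thus, for each fixed $h$, every term on the right of \eqref{identity} is estimated by \eqref{tri} with $g=\delta_hf$. After integration against $k_M(h)\,dh$, the right-hand side of \eqref{identity} is at most
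\[
5\eta[\Lambda^{\alpha/2}f]_M^2+5(1+C\eta^{-1})V[f]_M^2.
\]
The choice $\eta=1/10$ proves \eqref{energy}.

\medskip
\noindent\emph{Step 2: the continuity argument.}
Suppose that $\int_0^TV\,dt\leqslant1$. By \eqref{symbol}, $P_n$ does not increase $[\cdot]_M$. Hence \eqref{energy} and Gronwall's lemma give, for all $M\geqslant0$,
\begin{equation}\label{bound}
\sup_{0\leqslant t\leqslant T}[f(t)]_M^2+\int_0^T[\Lambda^{\alpha/2}f]_M^2\,dt\leqslant C[f_0]_M^2,
\end{equation}
where $(f,f_0)$ is $(\theta,\theta_0)$ or $(\nabla\theta,\nabla\theta_0)$.

For the high frequencies, note that $1-\alpha/2=(s-1+\alpha/2)-\mu$. So \eqref{norm} and \eqref{bound} with $M=N$ yield
\begin{equation}\label{high}
\begin{split}
\int_0^T\|(1-P_N)G\|_{\dot H^{1-\alpha/2}}^2\,dt
&\leqslant CN^{-2\mu}\int_0^T[\Lambda^{\alpha/2}\nabla\theta]_N^2\,dt\\
&\leqslant CN^{-2\mu}[\nabla\theta_0]_N^2\leqslant C\varepsilon^2.
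\end{split}
\end{equation}

For the low frequencies, apply $\nabla P_N$ and $\nabla\Rz^\perp P_N$ to Duhamel's formula
\[
\theta(t)=T_A(t)P_n\theta_0-\int_0^tT_A(t-\tau)P_n(u\cdot\nabla\theta)(\tau)\,d\tau.
\]
These multipliers commute with $T_A$, and $\Rz^\perp$, $P_n$ are bounded by $1$ on $L^2$. Proposition \ref{prop:lin} and Fubini's theorem therefore give
\[
\int_0^T\|P_NG\|_{L^\infty}\,dt\leqslant CN^{1-\frac{3\alpha}4}|A|^{-\frac14}
\left(\|\nabla P_N\theta_0\|+\int_0^T\|\nabla P_N(u\cdot\nabla\theta)\|\,dt\right).
\]
Here $\|\nabla P_N\theta_0\|\leqslant N^{2-s}F=N^{\alpha-\mu}F$. By Lemma \ref{lem:prod} and \eqref{bound} with $M=0$, the last integral is at most
\[
CN^{\alpha-2\mu}\int_0^T[\Lambda^{\alpha/2}\theta]_0\,[\Lambda^{\alpha/2}\nabla\theta]_0\,dt\leqslant CN^{\alpha-2\mu}FE.
\]
Consequently
\begin{equation}\label{low}
\int_0^T\|P_NG\|_{L^\infty}\,dt\leqslant C|A|^{-\frac14}N^{1+\frac\alpha4-\mu}F(1+N^{-\mu}E)\leqslant C\varepsilon.
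\end{equation}

Fix $\varepsilon$ so small that \eqref{high} and \eqref{low} add up to at most $1/2$. Then the continuous function $T\mapsto\int_0^TV\,dt$ starts at $0$ and takes no value in $(1/2,1]$. Hence $\int_0^\infty V\,dt\leqslant1/2$, and \eqref{bound} holds for all $T$ and $n$. In particular $(\theta^n)$ is bounded in $L^\infty(0,\infty;H^s)$.

\medskip
\noindent\emph{Step 3: convergence and uniqueness.}
Let $\widetilde\theta$ be either $\theta^m$ with $m\geqslant n$, or any solution of \eqref{eq} in $C([0,\infty);H^s)$. In the second case the equation shows that $\widetilde\theta\in C^1([0,\infty);L^2)$, since $s>1$. Put $w=\widetilde\theta-\theta^n$. Subtract the two equations and test with $w$. Using $\langle\Rz^\perp\widetilde\theta\cdot\nabla w,w\rangle=0$ and $(1-P_n)w=(1-P_n)\widetilde\theta$, we find in both cases
\[
\frac12\frac d{dt}\|w\|^2+\|\Lambda^{\alpha/2}w\|^2
=-\langle\Rz^\perp w\cdot\nabla\theta^n,w\rangle-\langle u^n\cdot\nabla\theta^n,(1-P_n)\widetilde\theta\rangle.
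\]
Let $V_n$ be the quantity \eqref{V} for $\theta^n$. By \eqref{tri} with $\eta=1$ and by $H^s\hookrightarrow L^\infty$,
\[
\frac d{dt}\|w\|^2\leqslant CV_n\|w\|^2+Cn^{-s}\|\theta^n\|_{H^s}^2\|\widetilde\theta\|_{H^s}.
\]
Since $\|w(0)\|\leqslant n^{-s}E$ and $\int_0^\infty V_n\,dt\leqslant1/2$, Gronwall's lemma gives
\begin{equation}\label{diff}
\sup_{0\leqslant t\leqslant T}\|\widetilde\theta(t)-\theta^n(t)\|^2=O(n^{-s})\qquad\text{for each }T<\infty,
\end{equation}
uniformly in $m$ in the first case.

Thus $(\theta^n)$ is a Cauchy sequence in $C([0,T];L^2)$. Moreover, by Lemma \ref{lem:norm} and \eqref{bound},
\[
\sup_{n,t}\|(1-P_M)\theta^n(t)\|_{\dot H^s}\leqslant C[\nabla\theta_0]_M\to0\qquad(M\to\infty).
\]
So $(\theta^n)$ converges in $C([0,T];H^s)$ for every $T$. Let $\theta$ be its limit. Then $P_n(u^n\cdot\nabla\theta^n)\to u\cdot\nabla\theta$ in $C([0,T];L^2)$, and $\theta$ solves \eqref{eq}. By \eqref{diff}, every solution in $C([0,\infty);H^s)$ coincides with $\theta$.

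Finally, \eqref{bound} with $M=0$ and Fatou's lemma show that
\[
\theta\in L^\infty(0,\infty;\dot H^\sigma)\cap L^2(0,\infty;\dot H^{\sigma+\alpha/2})
\]
for $\sigma=s-1$ and $\sigma=s$, and hence for the intermediate value $\sigma=2-\alpha$. Now \eqref{class} follows from
\[
\|\theta\|_{\dot H^{2-\alpha+\alpha/r}}\leqslant\|\theta\|_{\dot H^{2-\alpha}}^{1-2/r}\|\theta\|_{\dot H^{2-\alpha/2}}^{2/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Since $p<4$, \eqref{range} gives $0<\mu<\alpha/4-\alpha/(2p)<\alpha/8$. In particular \eqref{standing} holds. Put $C_0:=\varepsilon/\max\{2,c_s\}$. By \eqref{norm}, the conditions \eqref{crit} follow from
\begin{equation}\label{simple}
E\leqslant C_0N^\mu,\qquad N^{1+\frac\alpha4-\mu}F\leqslant C_0|A|^{\frac14}.
\end{equation}
Define $N$ by $N^\alpha=\min\{|A|,|A|^{\mu/(1+\mu)}\}$. The first line of \eqref{size} is then the first inequality in \eqref{simple}. We check the second one, using $F\leqslant C_0|A|^{\mu/\alpha}$.

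If $|A|\leqslant1$, then $|A|=N^\alpha$, $N\leqslant1$ and $F\leqslant C_0N^\mu$, so
\[
N^{1+\frac\alpha4-\mu}F\leqslant C_0N^{1+\frac\alpha4}\leqslant C_0|A|^{\frac14}.
\]
If $|A|>1$, then $|A|=N^{\alpha+\alpha/\mu}$, $N>1$ and $F\leqslant C_0N^{1+\mu}$. Since $\alpha/\mu>8$,
\[
N^{1+\frac\alpha4-\mu}F\leqslant C_0N^{2+\frac\alpha4}\leqslant C_0|A|^{\frac14}.
\]
Proposition \ref{prop:main} now provides the unique global solution. The exponent $r$ in the theorem satisfies $2<r<\infty$, because $p>2$ and $s<1+2/p-\alpha/2$. Also $2-\alpha+\alpha/r=s+1-2/p$. Hence \eqref{class} and \eqref{sob} give $\theta\in L^r(0,\infty;\dot B^s_{p,2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The assumptions imply \eqref{standing} and $\mu>0$. If $\theta_0=0$, any $N$ satisfies \eqref{simple}. Otherwise take $N=(E/C_0)^{1/\mu}$. Then \eqref{simple} reduces to $|A|\geqslant C_0^{-4}(E/C_0)^{(4+\alpha)/\mu-4}F^4$.
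\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}
Let $s=2-\alpha$. Then $\mu=0$, and \eqref{standing} holds because $\alpha<1$. Cover $K$ by finitely many $\dot H^{s}$-balls of radius $\varepsilon/(2c_s)$ with centres $g_1,\dots,g_J\in K$. By Lemma \ref{lem:norm} there is $N>0$ such that $[\nabla g_j]_N\leqslant\varepsilon/2$ for all $j$. The triangle inequality and \eqref{norm} then give $[\nabla\theta_0]_N\leqslant\varepsilon$ for every $\theta_0\in K$. This is the first condition in \eqref{crit}. The second one holds for $|A|\geqslant A_0$, where
\[
A_0:=1+\varepsilon^{-4}N^{4+\alpha}\sup_{g\in K}\|g\|_{\dot H^{1-\alpha}}^4\big(1+\|g\|_{\dot H^{2-\alpha}}\big)^4<\infty.
\]
Proposition \ref{prop:main} gives the unique global solution. For $2<p\leqslant4/(2-\alpha)$ we have $2\leqslant\rho<\infty$ and $\alpha/\rho=1-2/p$. Hence \eqref{class} and \eqref{sob} show that $\theta\in L^\rho(0,\infty;\dot B^{2-\alpha}_{p,2})$. \qed

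\begin{thebibliography}{99}

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BJ}
F. Ben Belgacem and P.-E. Jabin, \emph{Compactness for nonlinear continuity equations}, J. Funct. Anal. \textbf{264} (2013), 139--168.

\bibitem{CMX}
M. Cannone, C. Miao and L. Xue, \emph{Global regularity for the supercritical dissipative quasi-geostrophic equation with large dispersive forcing}, Proc. Lond. Math. Soc. \textbf{106} (2013), 650--674; arXiv:1108.5554.

\bibitem{CDGG}
J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CMZ}
Q. Chen, C. Miao and Z. Zhang, \emph{A new Bernstein's inequality and the 2D dissipative quasi-geostrophic equation}, Comm. Math. Phys. \textbf{271} (2007), 821--838.

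\bibitem{CTV}
P. Constantin, A. Tarfulea and V. Vicol, \emph{Long time dynamics of forced critical SQG}, Comm. Math. Phys. \textbf{335} (2015), 93--141.

\bibitem{CZ}
M. Coti Zelati, \emph{Long time behavior and critical limit of subcritical SQG equations in scale-invariant Sobolev spaces}, arXiv:1512.00497.

\bibitem{Danchin}
R. Danchin, \emph{Zero Mach number limit in critical spaces for compressible Navier--Stokes equations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 27--75.

\bibitem{EW}
T. M. Elgindi and K. Widmayer, \emph{Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems}, SIAM J. Math. Anal. \textbf{47} (2015), 4672--4684; arXiv:1410.1415.

\bibitem{Fujii}
M. Fujii, \emph{Global solutions to the dissipative quasi-geostrophic equation with dispersive forcing}, J. Math. Soc. Japan \textbf{75} (2023), 51--71. Statements and theorem numbers are quoted from arXiv:1908.11524.

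\bibitem{FujiiMach}
M. Fujii, \emph{Low Mach number limit of the global solution to the compressible Navier--Stokes system for large data in the critical Besov space}, arXiv:2210.08743.

\bibitem{KN}
A. Kiselev and F. Nazarov, \emph{Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation}, Nonlinearity \textbf{23} (2010), 549--554; arXiv:0908.0925.

\bibitem{KLT}
Y. Koh, S. Lee and R. Takada, \emph{Strichartz estimates for the Euler equations in the rotational framework}, J. Differential Equations \textbf{256} (2014), 707--744.

\bibitem{Miura}
H. Miura, \emph{Dissipative quasi-geostrophic equation for large initial data in the critical Sobolev space}, Comm. Math. Phys. \textbf{267} (2006), 141--157.

\bibitem{Stein}
E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

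\end{thebibliography}
\end{document}
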